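# The Tate–Nakayama formula for Galois gerbes, by divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang expressed the abelianized central cohomology of a Galois gerbe over a local field in terms of the algebraic fundamental group. His proof rests on Kaletha's Tate–Nakayama theorem for the rigid gerbe. We give a short proof that does not assume Kaletha's theorem and reproves it along the way. Because $H^1(F,T)$ has finite exponent, the Tate–Nakayama map of a torus can be defined without writing down a cocycle: divide by $n$, lift arbitrarily, and multiply by $n$. The same proof gives Kang's formula over number fields.

## 1. Introduction

### The theorem

Let $F$ be a local field of characteristic zero and let $\Gamma=\operatorname{Gal}(\bar F/F)$. Let
$$1\to D(\bar F)\to\mathcal E\to\Gamma\to1$$
be a Galois gerbe. Thus $D$ is a pro-algebraic $F$-group of multiplicative type, and the extension has a continuous section and induces the Galois action on $D(\bar F)$. Kaletha's rigid gerbe is denoted by $\mathcal E^{\rm rig}$, and its band by $u$.

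Let $G$ be a connected reductive $F$-group, and let $\rho:G_{\rm sc}\to G$ be the simply connected cover of its derived group. Let $Z\subseteq G$ be a central $F$-subgroup, not necessarily finite or connected.

A *cocycle* is a continuous 1-cocycle $x:\mathcal E\to G(\bar F)$ whose restriction to $D(\bar F)$ is given by some $\nu\in\operatorname{Hom}_F(D,Z)$. The cohomology classes of cocycles form the set $H^1(\mathcal E,Z\to G)$. Its quotient $H^1_{\rm ab}(\mathcal E,Z\to G)$ is obtained by identifying $x$ with $\rho(a)x$ whenever $a$ is a Galois 1-cocycle in the twist of $G_{\rm sc}$ by $x$. Both sets are functorial for all homomorphisms $G\to G'$ carrying $Z$ into $Z'$, since these lift to the simply connected covers. The group law on $H^1_{\rm ab}$ is recalled in §3.

Put
$$M=\pi_1(G),\qquad \tilde M=\varinjlim_{A\subseteq Z\text{ finite}}\pi_1(G/A).$$
For an algebraic group $A$ of multiplicative type, put $\check A=\operatorname{Hom}(X^*(A),\mathbb Q/\mathbb Z)$. This is an exact functor of $A$. As recalled below, $\tilde M/M=\check Z$ and $\operatorname{Hom}_F(u,Z)\subseteq\check Z$. Let $I\subset\mathbb Z[\Gamma]$ be the augmentation ideal. A superscript $N_{E/F}$ denotes the kernel of the norm.

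**Theorem A** (Kang [Kan, Theorem 1.1]). *Let $f:\mathcal E^{\rm rig}\to\mathcal E$ be a morphism of gerbes inducing an $F$-homomorphism $\phi:u\to D$. Then $f$ induces an isomorphism of abelian groups*
$$H^1_{\rm ab}(\mathcal E,Z\to G)\;\cong\;\Big(\varinjlim_{E}\frac{\tilde M^{N_{E/F}}}{IM}\Big)\times_{\operatorname{Hom}_F(u,Z)}\operatorname{Hom}_F(D,Z).\tag{1}$$
*Here $E$ runs over the finite Galois extensions through which $\Gamma$ acts on $\tilde M$. The maps to the base are reduction modulo $M$ and $\nu\mapsto\nu\phi$. Moreover, abelianization and pullback give a bijection*
$$H^1(\mathcal E,Z\to G)\;\cong\;H^1_{\rm ab}(\mathcal E,Z\to G)\times_{H^1_{\rm ab}(\mathcal E^{\rm rig},Z\to G)}H^1(\mathcal E^{\rm rig},Z\to G).\tag{2}$$
*Both maps are natural in $(Z\to G)$.*

The counterpart over number fields [Kan, Theorem 1.2] is Theorem B in §6.

### Previous proofs

The core of (1) is the case where $\mathcal E=\mathcal E^{\rm rig}$ and $Z$ is finite, due to Kaletha [Kal16, Theorems 4.8 and 4.11]. His proof introduces an unbalanced cup product, chooses compatible fundamental cocycles and roots along a tower of fields, and builds an explicit model of the gerbe. It then writes down the map for tori, compares it with the classical Tate–Nakayama isomorphism, and extends it to reductive groups. The global version [Kal18, Theorems 3.7.3 and 3.8.1] passes through gerbes of finite level. Taïbi [Taï] later made it explicit.

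Kang quotes Kaletha's theorems. He constructs the group law, proves its functoriality by a cochain computation, checks that Kaletha's bijection is additive, passes to the limit over finite subgroups of $Z$, and compares the two gerbes.

Another route goes through the product of Kottwitz's and Kaletha's gerbes. Fargues [Far] computes its basic cohomology over $p$-adic fields. Dillery [Dil] does so over global function fields and deduces a shorter proof of the rigid formula there.

### What is new

The theorems are Kang's and Kaletha's. The proof given here simplifies theirs in three ways.

1. For tori, divisibility gives the existence, uniqueness and naturality of the map at once. We need no fundamental cocycles, cup products, model of the gerbe, or Kottwitz gerbe. We do not use the classical Tate–Nakayama description of $H^1$.
2. For reductive groups, the isomorphism is one visibly additive formula, (6) below. It treats all $Z$ together, and functoriality of the group law needs no separate proof.
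3. Arithmetic enters through a single lemma. To pass to number fields, we only have to prove that lemma again.

Several ingredients are borrowed. Resolution by induced tori is a standard device, used in [Kot85] and [Dil]. Related uniqueness arguments occur in [Kal16, §4.2] and [Kal18, §3.7], for maps constructed by other means. The triples in §3 are Kang's definition of the group law, modelled on Borovoi's abelian cohomology [Bor]. Formula (4) for $H^1$ is [KT, Fact 3.1.3]. We prove everything we use from this list.

## 2. The arithmetic input

We use Hilbert's Theorem 90 and two classical facts.

* **Local duality** [Mil, I.2.3 and I.2.13]. Let $A$ be an algebraic group of multiplicative type and let $X=X^*(A)$. Put $X_0=0$ if $F$ is non-Archimedean, and $X_0=N_{\bar F/F}X$ otherwise. The pairing $(h,\chi)\mapsto\operatorname{inv}\chi(h)$ identifies $H^2(F,A)$ with $\operatorname{Hom}(X^\Gamma/X_0,\mathbb Q/\mathbb Z)$.
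* **Fundamental tori** ([PR, Theorem 6.21], [Kot86, Lemma 10.4]). The group $G_{\rm sc}$ has a maximal $F$-torus $S$ with $H^2(F,S)=0$. If $F$ is non-Archimedean, $S$ is anisotropic.

We also recall the definition of the rigid gerbe [Kal16, §3.1]. The module $X^*(u)$ is the union, over finite Galois $E/F$, of the groups of functions $\Gamma_{E/F}\to\mathbb Q/\mathbb Z$ with sum zero. The class $\xi\in H^2(F,u)$ of $\mathcal E^{\rm rig}$ is defined by $\operatorname{inv}q(\xi)=-q$ for every constant function $q\in X^*(u)$.

For a module $W$ on which $\Gamma$ acts through a finite quotient, put
$$V(W)=\bigcup_E W^{N_{E/F}},\qquad \Lambda(W)=IW.$$
The first factor in (1) is then $V(\tilde M)/\Lambda(M)$.

**Lemma 1.**

(a) *$V$ is an additive left exact functor. Its subfunctor $\Lambda$ preserves surjections, and $\Lambda(P)=V(P)$ if $P$ is free over some $\mathbb Z[\Gamma_{E/F}]$.*

(b) *There is a natural identification $\operatorname{Hom}_F(u,A)=V(\check A)$. For a torus $T$ with cocharacter lattice $Y$, the sequence*
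$$V(Y_{\mathbb Q})\xrightarrow{\ e\ }\operatorname{Hom}_F(u,T)\xrightarrow{\ \lambda\mapsto\lambda(\xi)\ }H^2(F,T)\to0$$
*is exact, where $e$ is induced by $Y_{\mathbb Q}\to Y_{\mathbb Q}/Y=\check T$.*

(c) *Every class in $H^2(F,Z(G_{\rm sc}))$ vanishes in some maximal $F$-torus of $G_{\rm sc}$.*

*Proof.* Part (a) is immediate from the definitions, and (c) holds with a fundamental torus.

For (b), an equivariant map $X^*(A)\to X^*(u)$ has the form $\chi\mapsto(\sigma\mapsto\lambda(\sigma^{-1}\chi))$ for a unique $\lambda\in\check A$. The sum-zero condition says that $\lambda\in V(\check A)$. For invariant $\chi$, the definition of $\xi$ gives
$$\operatorname{inv}\chi(\lambda(\xi))=-\lambda(\chi).\tag{3}$$

We have $V(\check A)=\operatorname{Hom}(X/X_0,\mathbb Q/\mathbb Z)$; in the non-Archimedean case this is because every torsion element is killed by a large enough norm. By (3) and duality, $\lambda\mapsto\lambda(\xi)$ is minus restriction to $X^\Gamma/X_0$. It is therefore surjective with kernel $\operatorname{Hom}(X/X^\Gamma,\mathbb Q/\mathbb Z)$. When $A=T$, the group $X/X^\Gamma$ is a lattice, so this kernel is the image of $\operatorname{Hom}(X/X^\Gamma,\mathbb Q)=V(Y_{\mathbb Q})$. ∎

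Sections 3–5 use only Lemma 1 and facts valid over every field of characteristic zero.

## 3. The group law and reduction to the rigid gerbe

Cochains of $\Gamma$ are continuous and normalized, and commutative groups are written additively. For a 1-cochain $b$ in any group, put $\partial b(\sigma,\tau)=b_\sigma\,\sigma(b_\tau)\,b_{\sigma\tau}^{-1}$.

Choose a continuous section $s$ of $\mathcal E\to\Gamma$ with $s_1=1$, and let $c(\sigma,\tau)=s_\sigma s_\tau s_{\sigma\tau}^{-1}$. Through $x(ds_\sigma)=\nu(d)b_\sigma$, a cocycle is the same as a pair
$$(\nu,b)\in\operatorname{Hom}_F(D,Z)\times C^1(F,G)\qquad\text{with}\qquad\partial b=\nu c.$$

Let $\rho:A\to B$ be a homomorphism of groups of multiplicative type, with $Z\subseteq B$. Define $\mathcal H(Z;A\to B)$ to be the abelian group of triples
$$(\nu,z,\omega)\in\operatorname{Hom}_F(D,Z)\times C^1(F,B)\times Z^2(F,A),\qquad \partial z+\rho\omega=\nu c,$$
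modulo the triples $(0,\partial t-\rho k,\partial k)$ with $t\in B(\bar F)$ and $k\in C^1(F,A)$. Placing $A\to B$ in degrees $-1,0$, we have by definition an exact sequence
$$0\to\mathbb H^1(F,A\to B)\to\mathcal H(Z;A\to B)\to\operatorname{Hom}_F(D,Z)\to\mathbb H^2(F,A\to B).$$

Let $Z_G$ and $Z_{\rm sc}$ be the centers of $G$ and $G_{\rm sc}$. Let $T\subseteq G$ be a maximal $F$-torus and put $S=\rho^{-1}(T)$. The complexes $Z_{\rm sc}\to Z_G$ and $S\to T$ have the same kernel and cokernel. By the five lemma, inclusion identifies
$$\mathcal H(Z;Z_{\rm sc}\to Z_G)=\mathcal H(Z;S\to T).$$

Given a cocycle $(\nu,b)$, write $b=z\,\rho(h)$ with $z\in C^1(F,Z_G)$ and $h\in C^1(F,G_{\rm sc})$. Since $h$ lifts a 1-cocycle in the adjoint group, $\partial h\in Z^2(F,Z_{\rm sc})$.

**Lemma 2.** *The rule $(\nu,b)\mapsto[\nu,z,\partial h]$ is a bijection*
$$H^1_{\rm ab}(\mathcal E,Z\to G)\to\mathcal H(Z;Z_{\rm sc}\to Z_G).$$
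*A cocycle $(\nu,b)$ with values in $T$ goes to $[\nu,b,0]\in\mathcal H(Z;S\to T)$. Every class in $H^1_{\rm ab}$ is represented by such a cocycle for some $T$.*

*Proof.* Consider three operations.

* Changing the factorization replaces $h$ by $kh$, with $k\in C^1(F,Z_{\rm sc})$ arbitrary. This adds $(0,-\rho k,\partial k)$ to the triple.
* Replacing $b_\sigma$ by $gb_\sigma\sigma(g)^{-1}$, where $g=t\rho(q)$ with $t$ central, replaces $h_\sigma$ by $qh_\sigma\sigma(q)^{-1}$. This adds $(0,-\partial t,0)$.
* Replacing $h$ by $ah$, with $a\in C^1(F,G_{\rm sc})$, preserves $\partial h$ exactly when $a_{\sigma\tau}=a_\sigma h_\sigma\sigma(a_\tau)h_\sigma^{-1}$. This says that $a$ is a cocycle in the twist of $G_{\rm sc}$.

Hence the map is well defined. If two cocycles have the same image, the first two operations make their triples equal, and they then differ by the third. So the map is injective.

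If $b$ has values in $T$, then $h$ has values in $S$, and $[\nu,z,\partial h]=[\nu,z+\rho h,0]=[\nu,b,0]$.

Finally, given $[\nu,z,\omega]$, Lemma 1(c) provides $T$ and $h\in C^1(F,S)$ with $\partial h=\omega$. Then $(\nu,z\rho(h))$ is a preimage with values in $T$. ∎

The group law on $H^1_{\rm ab}$ is, by definition, transported along this bijection. It does not depend on $s$, because replacing $s$ by $ds$ replaces $z$ by $z+\nu d$, which is an additive operation on triples.

Now choose a section $s^{\rm rig}$ for $\mathcal E^{\rm rig}$ and **take $s=f\circ s^{\rm rig}$**. Then $c=\phi c^{\rm rig}$, and pullback along $f$ just replaces $\nu$ by $\nu\phi$ in a pair or triple. The defining equations involve $\nu$ only through $\nu\phi$, and the equivalence relations neither involve nor change $\nu$. Thus, for both $H=H^1$ and $H=H^1_{\rm ab}$,
$$H(\mathcal E,Z\to G)=H(\mathcal E^{\rm rig},Z\to G)\times_{\operatorname{Hom}_F(u,Z)}\operatorname{Hom}_F(D,Z).\tag{4}$$
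This identification is natural in $(Z\to G)$, and it is additive for $H^1_{\rm ab}$.

The two cases of (4) together give (2). They also reduce (1) to the case $\mathcal E=\mathcal E^{\rm rig}$, which we assume from now on.

## 4. Tori

Let $T$ be a torus with cocharacter lattice $Y$. Write $\mathbf H(T)=H^1(\mathcal E^{\rm rig},T\to T)$ and $\mathcal N(\nu,b)=\nu$. The kernel of $\mathcal N:\mathbf H(T)\to\operatorname{Hom}_F(u,T)$ is $H^1(F,T)$. Its image is $\{\nu:\nu(\xi)=0\}$, which equals $e(V(Y_{\mathbb Q}))$ by Lemma 1(b).

**Proposition 3.** *There is a unique homomorphism $\tau_T:V(Y_{\mathbb Q})\to\mathbf H(T)$ with $\mathcal N\tau_T=e$. It is natural in $T$ and surjective, and its kernel is $\Lambda(Y)$.*

*Proof.* **Construction.** By Hilbert 90, $H^1(F,T)$ is killed by the degree $n$ of a splitting field. Given $y$ in the $\mathbb Q$-vector space $V(Y_{\mathbb Q})$, put
$$\tau_T(y)=n\,x,\qquad\text{where }x\in\mathbf H(T)\text{ is any class with }\mathcal N(x)=e(y/n).$$
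Two choices of $x$ differ by an element of $H^1(F,T)$. So $\tau_T$ is well defined, hence additive, and $\mathcal N\tau_T=e$.

Every homomorphism from a $\mathbb Q$-vector space to a group of finite exponent is zero. Applied to the difference of two lifts of $e$, this gives uniqueness. Applied to $\beta\tau_T-\tau_{T_1}\beta$, for a homomorphism $\beta:T\to T_1$, it gives naturality.

**Induced tori.** Choose a finitely generated free $\mathbb Z[\Gamma_{E/F}]$-module $P$ and an exact sequence $0\to Y'\to P\to Y\to0$. Let $1\to T'\to R\to T\to1$ be the corresponding sequence of tori. Since $H^1(F,R)=0$, the map $\mathcal N$ is injective on $\mathbf H(R)$. Thus $\tau_R$ is surjective, with kernel $\ker e=V(P)=\Lambda(P)$.

**Surjectivity.** Modulo the image of $\tau_T$, any class has the form $(0,b)$. Lift $b$ to $\tilde b\in C^1(F,R)$. Then $\partial\tilde b\in Z^2(F,T')$, so Lemma 1(b) gives $\partial\tilde b=\mu c+\partial k$ with $\mu\in\operatorname{Hom}_F(u,T')$ and $k\in C^1(F,T')$. The class $(\mu,\tilde b-k)\in\mathbf H(R)$ maps to $(0,b)$ and lies in the image of $\tau_R$. By naturality, $(0,b)$ lies in the image of $\tau_T$.

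**Kernel.** The group $\Lambda(Y)$ is the image of $\Lambda(P)$, so $\tau_T$ kills it. Conversely, suppose $\tau_T(y)=0$. Since $P_{\mathbb Q}\to Y_{\mathbb Q}$ splits equivariantly, $y$ lifts to some $p\in V(P_{\mathbb Q})$. A representative of $\tau_R(p)$ maps to a coboundary $(0,\partial t)$ in $T$. After subtracting the coboundary of a lift of $t$, it has values in $T'$. Surjectivity for $T'$ gives $y'\in V(Y'_{\mathbb Q})$ with $\tau_R(p)=\tau_R(y')$. Hence $p-y'\in\Lambda(P)$, and its image $y$ lies in $\Lambda(Y)$. ∎

## 5. Reductive groups

Let $T\subseteq G$ be any maximal $F$-torus. Put $S=\rho^{-1}(T)$ and $K=X_*(S)\subseteq Y=X_*(T)$, so that $M=Y/K$. For finite $A\subseteq Z$, the lattice $X_*(T/A)$ is the preimage of $\check A\subseteq\check T$ in $Y_{\mathbb Q}$. Therefore
$$\tilde M=\text{the preimage of }\check Z\text{ under }Y_{\mathbb Q}/K\to\check T.\tag{5}$$

Let $C=Z_G^\circ$ and $L=X_*(C)_{\mathbb Q}$. From $Y_{\mathbb Q}=K_{\mathbb Q}\oplus L$ we get $Y_{\mathbb Q}/K=\check S\oplus L$, and so
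$$V(Y_{\mathbb Q}/K)=\operatorname{Hom}_F(u,S)\oplus V(L).$$
Let $j:\mathbf H(T)\to\mathcal H(T;S\to T)$ send $(\nu,b)$ to $[\nu,b,0]$. Define a homomorphism
$$\theta:V(Y_{\mathbb Q}/K)\to\mathcal H(T;S\to T),\qquad \theta(\mu,l)=[\rho\mu,\,0,\,\mu c]+j\tau_T(l).\tag{6}$$

Write $\bar y$ for the image of $y\in V(Y_{\mathbb Q})$ in $V(Y_{\mathbb Q}/K)$. We claim that
$$\theta(\bar y)=j\tau_T(y).\tag{7}$$
For $y\in V(L)$ this is the definition. For $y\in V(K_{\mathbb Q})$, write $\tau_S(y)=(\mu,k)$, so that $\bar y=(\mu,0)$ and $\partial k=\mu c$. Then $j\tau_T(y)=[\rho\mu,\rho k,0]=[\rho\mu,0,\mu c]$, as claimed.

**Proposition 4.** *The map $\theta$ is surjective, with kernel $\Lambda(M)$.*

*Proof.* Given $[\nu,z,\omega]$, use Lemma 1(b) to write $\omega=\mu c+\partial k$ in $S$. Then
$$[\nu,z,\omega]-\theta(\mu,0)=j(\nu-\rho\mu,\;z+\rho k).$$
This lies in the image of $\theta$ by (7) and Proposition 3. The same two results show that $\theta$ kills $\Lambda(M)$, which is the image of $\Lambda(Y)$.

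Suppose $\theta(\mu,l)=0$. Then the third coordinate $\mu c$ is a coboundary in $S$. By Lemma 1(b), $(\mu,l)=\bar y$ for some $y\in V(Y_{\mathbb Q})$. By (7), $j\tau_T(y)=0$, which means that $\tau_T(y)=(0,\rho k)$ for some $k\in Z^1(F,S)$. Write $(0,k)=\tau_S(y')$ with $y'\in V(K_{\mathbb Q})$. Applying $\mathcal N$ shows that $\bar y'=0$. Moreover $y-y'\in\ker\tau_T=\Lambda(Y)$. Hence $\bar y\in\Lambda(M)$. ∎

**Proof of Theorem A.** The first coordinate of $\theta(m)$ is the image of $m$ in $V(\check T)=\operatorname{Hom}_F(u,T)$. By (5) and left exactness of $V$, it factors through $Z$ exactly when $m\in V(\tilde M)$. So Proposition 4 and Lemma 2 give an isomorphism
$$\theta_G:V(\tilde M)/\Lambda(M)\xrightarrow{\ \sim\ }\mathcal H(Z;S\to T)=H^1_{\rm ab}(\mathcal E^{\rm rig},Z\to G)$$
compatible with the maps to $\operatorname{Hom}_F(u,Z)$.

*Independence of $T$.* Since $\rho^{-1}(Z_G)=Z_{\rm sc}$, formula (5) gives $\tilde M\subseteq\check Z_{\rm sc}\oplus L$. This inclusion does not depend on $T$: the fundamental groups computed from different tori are identified by conjugation, which fixes $Z_{\rm sc}$ and $C$ pointwise. For $(\mu,l)\in V(\tilde M)$, write $\tau_C(l)=(\nu,b)$. Then (6) reads
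$$\theta_G(\mu,l)=[\rho\mu+\nu,\;b,\;\mu c]\in\mathcal H(Z;Z_{\rm sc}\to Z_G),$$
and $T$ does not appear.

*Naturality.* By Lemma 2 and Proposition 3, every class in $H^1_{\rm ab}$ is the image of $\tau_T(y)$ for some maximal torus $T$ and some $y$ with $e(y)\in\operatorname{Hom}_F(u,Z)$. By (7),
$$\theta_G^{-1}\big(\text{image of }\tau_T(y)\big)=\bar y.\tag{8}$$
Given $\beta:(Z\to G)\to(Z'\to G')$, choose a maximal $F$-torus $T'\supseteq\beta(T)$ of $G'$. Then $\beta\tau_T(y)=\tau_{T'}(\beta y)$ and $\beta\bar y=\overline{\beta y}$. So (8) shows that $\theta_{G'}^{-1}\beta=\beta\,\theta_G^{-1}$.

Together with (4), this proves Theorem A. ∎

**The isomorphism is the same as Kang's.** Take any natural isomorphism $V(\tilde M)/\Lambda(M)\to H^1_{\rm ab}(\mathcal E^{\rm rig},Z\to G)$ compatible with the maps to $\operatorname{Hom}_F(u,Z)$. On pairs $(T\to T)$ it is induced by $\tau_T$, by the uniqueness in Proposition 3. The same then holds on pairs $(Z\to T)$, whose cohomology embeds in $\mathbf H(T)$. By (8), it equals $\theta_G$ in general. In particular, $\theta_G$ is Kaletha's isomorphism, as extended by Kang to arbitrary $Z$.

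## 6. Number fields

Let $F$ now be a number field. For each place $v$, fix a place $\dot v$ of $\bar F$ above it, so that the decomposition groups $\Gamma_{\dot v}$ have dense union in $\Gamma$ [KT, Condition 3.3.1]. Let $V_v$, $I_v$ and $\xi_v$ be the local objects for $F_v$. Redefine
$$V(W)=\Big\{(m_v)\in\bigoplus_vV_v(W):\ \sum_v m_v=0\Big\}.$$

Let $\mathcal E^{\rm rig}$ be Kaletha's global gerbe, with band $u=P_{\dot V}$ and class $\xi$. We use only the following part of its construction [Kal18, Lemma 3.3.6 and §§3.3–3.6]:

> There is a natural identification $\operatorname{Hom}_F(u,A)=V(\check A)$, and the localization of $\lambda(\xi)$ at $v$ is $\lambda_v(\xi_v)$.

Kaletha states this for finite $A$. It extends to all $A$ because $X^*(u)$ is torsion, so that every homomorphism $u\to A$ has finite image.

For a set $\Sigma$ of places of $F$, let $\Sigma_E$ be the set of places of $E$ above $\Sigma$, and put $\dot\Sigma_E=\{\dot v|_E:v\in\Sigma\}$. Let $W[\Sigma_E]_0$ be the module of finite sums $\sum m_w[w]$ with $m_w\in W$ and $\sum m_w=0$, with the diagonal action. Let $\tilde M[\Sigma_E,\dot\Sigma_E]_0\subseteq\tilde M[\Sigma_E]_0$ consist of the sums with $m_w\in M$ for all $w\notin\dot\Sigma_E$.

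We use the admissible pairs $(E,\Sigma)$, with $\Sigma$ finite, of [KT, Conditions 2.4.1]. All we need is that they are cofinal, and that each $\sigma\in\Gamma_{E/F}$ fixes a place of $\dot\Sigma_E$.

**Theorem B** (Kang [Kan, Theorem 1.2]). *Theorem A holds over $F$, with the first factor of (1) replaced by*
$$\varinjlim_{(E,\Sigma)}\frac{\tilde M[\Sigma_E,\dot\Sigma_E]_0^{N_{E/F}}}{I\,(M[\Sigma_E]_0)}.\tag{9}$$
*The transition maps are extension by zero along sections $\Sigma_E\to\Sigma_{E'}$ taking $\dot v|_E$ to $\dot v|_{E'}$. The map to $\operatorname{Hom}_F(u,Z)$ is $m\mapsto(m_{\dot v|_E}\bmod M)_v$.*

*Proof.* We define $\Lambda$, identify (9) with $V(\tilde M)/\Lambda(M)$, and prove Lemma 1 in this setting. Sections 3–5 then apply word for word.

**Definition of $\Lambda$.** Let $\Omega$ be the set of all places of $F$, and let $\Gamma$ act on $W$ through $\Gamma_{E/F}$. Identify a family $(m_v)$ of sum zero with $\sum m_v[\dot v|_E]\in W[\Omega_E]_0$. Its norm vanishes exactly when each $m_v$ is killed by the norm of the decomposition group of $\dot v|_E$. So $V(W)$ consists of the families of norm zero for large $E$. Put
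$$\Lambda(W)=V(W)\cap I\,(W[\Omega_E]_0).$$
This does not depend on $E$. Indeed, the kernel of the surjection $W[\Omega_{E'}]_0\to W[\Omega_E]_0$ is generated by the elements $m[\sigma w]-m[w]$ with $\sigma\in\operatorname{Gal}(E'/E)$. Such an element equals $(\sigma-1)(m[w]-m[w'])$ for any place $w'$ fixed by $\sigma$.

**Moving the support** (as in [KT, §2.4]). Let $W'\subseteq W$ be a submodule, and let $m\in W[\Sigma_E]_0$ have coordinates in $W'$ outside $\dot\Sigma_E$. Then $m$ is congruent modulo $I(W'[\Sigma_E]_0)$ to an element supported on $\dot\Sigma_E$. To remove the coordinate at $w\notin\dot\Sigma_E$, choose $\sigma$ with $\sigma w\in\dot\Sigma_E$, choose $w'\in\dot\Sigma_E$ fixed by $\sigma$, and add $(\sigma-1)(m_w[w]-m_w[w'])$.

The transition maps fix families, so $V(\tilde M)$ maps to (9) with kernel $\Lambda(M)$. This map is surjective, by moving the support for $M\subseteq\tilde M$.

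**Lemma 1(a).** Additivity and left exactness are inherited from the $V_v$. Given a surjection $W\to W/W'$, lift an element of $\Lambda(W/W')$ to $I(W[\Sigma_E]_0)$ and move its support. The result is a lift in $\Lambda(W)$. If $P$ is free over $\mathbb Z[\Gamma_{E/F}]$, then so is $P[\Omega_E]_0$. Its norm-zero elements therefore lie in $I(P[\Omega_E]_0)$, which gives $V(P)=\Lambda(P)$.

**Lemma 1(b).** We use two classical facts. The first is the exact sequence
$$0\to\operatorname{Br}F\to\bigoplus_v\operatorname{Br}F_v\to\mathbb Q/\mathbb Z\to0.$$
The second is the injectivity of $H^3(F,A)\to\prod_vH^3(F_v,A)$ for finite $A$ [Mil, I.4.10(c)].

Let $Q\subseteq H^2(F,T)$ be the subgroup of everywhere locally trivial classes. The first fact, applied over a splitting field of degree $n$, gives $nQ=0$. The second, applied to $T[n]$, gives $Q\subseteq nH^2(F,T)$ by the Kummer sequence. Note also that $IW=\sum_vI_vW$ for every $W$, by the density condition.

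*The composite is zero.* By the local lemma, it maps the $\mathbb Q$-vector space $V(Y_{\mathbb Q})$ into $Q$, which has finite exponent.

*Surjectivity.* Let $J\subseteq H^2(F,T)$ be the image, and let $h\in H^2(F,T)$. Its localizations are almost all zero. Write them as $\lambda_v(\xi_v)$, with almost all $\lambda_v=0$. By (3) and reciprocity, $\sum\lambda_v$ vanishes on $X^*(T)^\Gamma$. It therefore lies in the image of $IY_{\mathbb Q}=\sum_vI_vY_{\mathbb Q}$. Changing $\lambda_v$ by an element of $e(I_vY_{\mathbb Q})$ does not change $\lambda_v(\xi_v)$, so we may assume $\sum\lambda_v=0$. Thus $H^2(F,T)=J+Q$. Finally, $Q\subseteq n(J+Q)\subseteq J$.

*Exactness in the middle.* Suppose $\lambda(\xi)=0$. The local lemma gives $\lambda_v=e(y_v)$, with $y_v\in V_v(Y_{\mathbb Q})$ almost all zero. Then $\sum y_v$ lies in $Y$ and has norm zero. If $Y$ is free over $\mathbb Z[\Gamma_{E/F}]$, this sum lies in $IY=\sum_vI_vY$. We can then change the $y_v$ by elements of $I_vY$ to make their sum zero, as required.

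In general, take $1\to T'\to R\to T\to1$ as in §4, and lift the $y_v$ to $p_v\in V_v(P_{\mathbb Q})$, almost all zero. The sum $\sum e(p_v)$ lies in $\check T'$. Subtracting it from the coordinate of $(e(p_v))_v$ at one finite place gives a lift $\tilde\lambda\in V(\check R)$ of $\lambda$. The class $\tilde\lambda(\xi)$ comes from $H^2(F,T')$. By surjectivity, it equals $\mu(\xi)$ for some $\mu\in V(\check T')$. The free case gives $\tilde\lambda-\mu\in e(V(P_{\mathbb Q}))$, and hence $\lambda\in e(V(Y_{\mathbb Q}))$.

**Lemma 1(c).** A class in $H^2(F,Z_{\rm sc})$ is trivial outside a finite set of places, which we take to contain a finite place $v_0$. Maximal tori can be prescribed, up to conjugacy, at finitely many places [PR, §7.1, Corollary 3]. Choose $S\subseteq G_{\rm sc}$ fundamental at the places in this set, and put $K=X_*(S)$.

The image of our class in $H^2(F,S)$ is locally trivial. By (b) and the local lemma, it equals $\lambda(\xi)$, where $\lambda_v=e(y_v)$ with $y_v\in V_v(K_{\mathbb Q})$ and $\sum y_v\in K$. Since $S$ is anisotropic at $v_0$, we have $V_{v_0}(K_{\mathbb Q})=K_{\mathbb Q}$. We may therefore subtract $\sum y_v$ from $y_{v_0}$. This shows that $\lambda\in e(V(K_{\mathbb Q}))$, so $\lambda(\xi)=0$. ∎
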